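\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Defi]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}

\begin{document}

\title{Integral solutions of the differential equations associated with Teichm\"uller curves}
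\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouw and M\"oller showed that the differential equations associated with rational Teichm\"uller curves in genus $2$ have an $\cS$-integral solution. We give a short proof. The solution is the constant term of a differential form at a node of the stable model, and it is integral at every prime at which such a model exists. The proof needs neither solutions modulo $p^n$ nor modular forms.
\end{abstract}
\subjclass[2020]{Primary 14H25; Secondary 32G15, 14D05}
\keywords{Picard--Fuchs equations, Teichm\"uller curves, $\cS$-integral solutions}
\maketitle

Let $L$ be a differential operator of order $2$ over a number field $K$, with local exponents $(0,0)$ at $t=0$. It has a unique solution $u\in 1+tK[[t]]$, and the recursion for the $n$th coefficient of $u$ requires a division by $n^2$. It is therefore exceptional for $u$ to be {\em $\cS$-integral}, that is, to have coefficients in the ring $\cO_\cS\subset K$ of $\cS$-integers for a finite set $\cS$ of primes.

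Bouw and M\"oller (\cite{BM}) found such operators with nonarithmetic monodromy group. They come from the Teichm\"uller curves $W_D^\ve$ of Calta and McMullen. The real multiplication splits the Picard--Fuchs equation of $W_D^\ve$ into two operators $L_1$ and $L_2$, the first of which is the uniformizing operator. We refer to \S~\ref{Teichsec} for their normalization. In this paper we give a new proof of the main result of Bouw and M\"oller (\cite{BM}, Theorem 9.1).

\bigskip\noindent{\bf Theorem \ref{BMthm}.} {\em Let $f$ be a family of stable curves over the $t$-line which corresponds to a cover of $W_D^\ve$ with a cusp at $t=0$. Let $\cS$ be a finite set of primes such that $f$ extends to a family of stable curves over $\cO_\cS[t]$; such a set exists. Then the holomorphic solutions $u_i$ of $L_1$ and $L_2$ with $u_i(0)=1$ belong to $\cO_\cS[[t]]$.}

\bigskip
Every set $\cS$ allowed in \cite{BM} satisfies this condition. We do not need the further conditions imposed there on the singularities modulo $\wp$, and primes dividing $2D$ require no separate treatment. The existence of an $\cS$-integral solution of the uniformizing equation follows for every Teichm\"uller curve of genus zero, without any hypothesis on its covers (Corollary \ref{unifcor}).

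The proof in \cite{BM} constructs polynomial solutions modulo $p^n$ from Katz' expansion coefficients (\cite{Katz84}). It shows that they are nonzero by studying the Cartier operator at split and at inert primes, and compares them with $u_i$ by means of the recursion and the local exponents at infinity. Bogo (\cite{Bogo}) extends this method to Kobayashi geodesics of genus zero in Hilbert modular varieties, a generality we do not consider. M\"oller and Zagier (\cite{MZ}, Part II) give a different proof, worked out for $D=17$, by restricting Hilbert modular forms to the Teichm\"uller curve.

Our argument takes place at a single cusp. Near a node, the stable model has the equation $xy=q$, and an eigenform is $h\,\dd x/x$ for an integral power series $h$. The constant term of $h$ solves the differential equation (\S~\ref{nodesec}), so it is a multiple of $u_i$. Since the eigenform has no zeros on the base, $u_i$ is a unit of $\cO[[t]][1/p]$, where $\cO$ is a ring of $p$-adic integers. A unit with $u_i(0)=1$ has no denominators (\S~\ref{integralsec}). In \S~\ref{formulasec}, which is not needed for the proof, we deduce from the binomial theorem a closed formula for $u_i$.

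The first step of this argument is an old idea. The interpretation of vanishing periods as diagonals is due to Deligne (\cite{Deligne}) and Christol (\cite{Christol}). Andr\'e (\cite{Andre}, Chapter IX) used it to show that such periods are globally bounded; see also Daw and Orr (\cite{DawOrr}) for degenerating abelian varieties. The existence of an unspecified finite set $\cS$ is in substance a case of Andr\'e's theorem. Series solutions of Picard--Fuchs equations are also constructed in \cite{HLF}, Theorem 6.1.5, using higher local fields. We use none of these results. Our contribution is to observe that for stable curves a three-line computation suffices, and that the unit argument then gives the precise set of primes.

\section{Differential equations associated with Teichm\"uller curves}\label{Teichsec}

In this section we recall the setting of \cite{BM}, \S~9, and express its normalization in terms of differential forms.

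Let $D\geq 5$ be a discriminant which is not a square. Consider the curves of genus $2$ whose Jacobian has real multiplication by the order of discriminant $D$, and which carry an eigenform with a double zero. The components $W_D^\ve$ of this locus are Teichm\"uller curves (\cite{McM03}, \cite{McM05}). Suppose we are given a cover $\PP^1_t\to\overline{W}{}_D^\ve$ for which $t=0$ is a cusp, and a family $f:\cX\to\Aff^1_t$ of stable curves which induces it. We let $K$ be a number field containing $\sqrt D$ over which $f$ and the real multiplication are defined.

The de Rham cohomology of the smooth fibers is a sum $\cE_1\oplus\cE_2$ of flat bundles of rank $2$, and $\cE_i$ contains a line bundle $\cL_i$ of eigenforms (\cite{Mo06}, Theorem 2.6). A nonzero rational section $\omega_i$ of $\cL_i$ is annihilated by a Fuchsian operator $L_i$ of order $2$, whose solutions are the periods of $\omega_i$. As in \cite{BM}, we suppose that $\omega_i$ is defined over $K$ and chosen such that
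\begin{equation}\label{expeq}
\text{the exponents of $L_i$ at $a\in\Aff^1$ are }
\begin{cases}(0,0)&\text{if $a$ is a cusp,}\\ (0,\delta_a)\text{ with }\delta_a>0&\text{otherwise.}\end{cases}
\end{equation}

Part (a) of the following lemma is well known (compare to \cite{BM}, Lemma 2.1). We include a proof.

\begin{Lemma}\label{cusplem}
\begin{itemize}
\item[(a)] All components of the fiber over a cusp are rational.
\item[(b)] As a section of the Hodge bundle $f_*\omega_{\cX/\Aff^1}$, the form $\omega_i$ has neither zeros nor poles on $\Aff^1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $M$ be the monodromy around the cusp, acting on the first rational homology of a nearby fiber. We have $M\neq 1$, since $L_1$ has a logarithmic solution. The image of $M-1$ is a vector space over $\QQ(\sqrt D)$, so its dimension over $\QQ$ is at least $2$. By the Picard--Lefschetz formula it lies in the span of the vanishing cycles. The dimension of this span is $2$ minus the sum of the geometric genera of the components. This proves (a).

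For $a\in\Aff^1(\CC)$, write $\omega_i=(t-a)^m\eta$ with $\eta$ regular and nonzero at $a$. If the fiber over $a$ is smooth, the periods of $\eta$ are holomorphic at $a$ and do not all vanish there. Hence $m$ is the smaller exponent of $L_i$ at $a$. If $a$ is a cusp, $\eta$ has a nonzero residue at some node, since rational curves carry no holomorphic differentials. The period of $\eta$ along the corresponding vanishing cycle is holomorphic and nonzero at $a$, so $m$ is again an exponent. In both cases \eqref{expeq} gives $m=0$.
\end{proof}

\section{The constant term at a node}\label{nodesec}

Let $\cO$ be a complete discrete valuation ring of characteristic zero with algebraically closed residue field. Put $A=\cO[[t]]$. We write $\fm$ for the maximal ideal of $A$ and $F$ for its fraction field. Let $\cY\to\Spec A$ be a stable curve of genus $g$ with smooth generic fiber $\cY_F$ and closed fiber $Y$. We use two standard facts (\cite{DM}, \S~1, and \cite{deJong}, 2.23).
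\begin{itemize}
\item[(i)] The $A$-module $V=H^0(\cY,\omega_{\cY/A})$ is free of rank $g$, and its formation commutes with base change.
\item[(ii)] The completed local ring of $\cY$ at a node $P$ of $Y$ has the form $B=A[[x,y]]/(xy-q)$ with $0\neq q\in\fm$. Over $B$, the sheaf $\omega_{\cY/A}$ is generated by $\dd x/x=-\dd y/y$.
\end{itemize}
Every $h\in B$ can be written uniquely as
\[
h=h_0+\sum_{n\geq1}(h_nx^n+h_{-n}y^n),\qquad h_n\in A.
\]
We call $[h]_0:=h_0$ the {\em constant term} of $h$. For $\eta\in V$ with expansion $h\,\dd x/x$ at $P$, we put $\rho_P(\eta)=[h]_0$. This defines an $A$-linear map $\rho_P:V\to A$, which we extend $F$-linearly. Modulo $\fm$ it is the residue at $P$ on the branch $y=0$.

We also recall the Gau\ss--Manin connection (\cite{KatzOda}). Let $\Spec T\subset\cY_F$ be open, and let $\tilde\partial$ be a derivation of $T$ which extends $\dd/\dd t$. On $H^1_{\rm dR}(T/F)=\Omega_{T/F}/\dd T$, the operator $\nabla=\nabla(\dd/\dd t)$ is given by
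\begin{equation}\label{GMeq}
\nabla(a\,\dd b)=\tilde\partial a\,\dd b+a\,\dd\tilde\partial b=\tilde\partial a\,\dd b-\tilde\partial b\,\dd a .
\end{equation}
The connection is compatible with restriction from $\cY_F$ to $\Spec T$, and with base change.

\begin{Prop}\label{constprop}
If $L\in F[\dd/\dd t]$ annihilates the de Rham class of $\eta\in V\otimes_AF$, then $L\rho_P(\eta)=0$ for every node $P$ of $Y$.
\end{Prop}

\begin{proof}
Put $B_F=B\otimes_AF$. The derivations
\[
\xi=x\frac{\partial}{\partial x}-y\frac{\partial}{\partial y},\qquad
\partial=\frac{\partial}{\partial t}+\frac{q'}{q}\,y\frac{\partial}{\partial y}
\]
commute and send $xy-q$ to a multiple of itself, so they act on $B_F$. We have $[\xi h]_0=0$ and $[\partial h]_0=\frac{\dd}{\dd t}[h]_0$.

Let $\Spec T$ be the generic fiber of an affine neighborhood of $P$, so that $T$ maps to $B_F$. Since $\dd b=\xi b\cdot\dd x/x$, the formula $\rho_P(a\,\dd b)=[a\,\xi b]_0$ extends $\rho_P$ to $\Omega_{T/F}$. This extension vanishes on $\dd T$. Both $\tilde\partial-\partial$ and $\xi$ are $F$-linear derivations from $T$ to $B_F$. As $\bigwedge^2\Omega_{T/F}=0$, they satisfy $(\tilde\partial-\partial)a\cdot\xi b=(\tilde\partial-\partial)b\cdot\xi a$. Therefore \eqref{GMeq} gives
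\begin{align*}
\rho_P(\nabla(a\,\dd b))&=[\tilde\partial a\cdot\xi b-\tilde\partial b\cdot\xi a]_0\\
&=[\partial a\cdot\xi b-\partial b\cdot\xi a]_0\\
&=[\partial(a\,\xi b)-\xi(a\,\partial b)]_0=\tfrac{\dd}{\dd t}\,\rho_P(a\,\dd b).
\end{align*}
Thus $\rho_P$ commutes with $L$.
\end{proof}

\section{Integrality of the holomorphic solution}\label{integralsec}

We now consider the following data over a number field $K$:
\begin{itemize}
\item a smooth affine curve $U$, a point $c\in U(K)$, and a local parameter $t$ at $c$,
\item a generically smooth family $f:\cX\to U$ of stable curves of genus $g$, with fiber $X_0$ over $c$,
\item a section $\omega$ of $f_*\omega_{\cX/U}$ which has neither zeros nor poles on $U$,
\item a Fuchsian operator $L\in K(U)[\dd/\dd t]$ of order $2$ which annihilates the de Rham class of $\omega$, and has exponents $(0,0)$ at $c$.
\end{itemize}
Up to a factor, $L=\theta^2+p_1\theta+p_2$ with $\theta=t\,\dd/\dd t$ and $p_j\in tK[[t]]$. Comparing coefficients shows that $L$ has a unique solution $u\in1+tK[[t]]$, and that every power series solution over an extension of $K$ is a constant multiple of $u$.

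For a prime $\wp$ of $K$, let $\cO$ be the ring of integers in the completed maximal unramified extension of $K_\wp$. Let $\pi$ be a uniformizer of $\cO$, and put $A=\cO[[t]]$.

\begin{Defi}\label{gooddef}
The prime $\wp$ is {\em good} if expansion in $t$ maps $K[U]$ into $A[1/\pi]$, and the pullback of $f$ to $A[1/\pi]$ extends to a stable curve $\cY$ over $A$.
\end{Defi}

The first condition is automatic for $U=\Aff^1_t$. Almost all primes are good. Indeed, for suitable $N$ the curve $U$ has a smooth model over $\cO_K[1/N]$ to which $c$ and the stable family $f$ extend, and whose completion along $c$ is $\cO_K[1/N][[t]]$.

\begin{Thm}\label{integralthm}
\begin{itemize}
\item[(a)] If all components of $X_0$ are rational, then $u$ is integral at every good prime.
\item[(b)] If $\omega$ has a nonzero residue at some node of $X_0$, then $u$ is integral at almost all primes.
\end{itemize}
\end{Thm}

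\begin{proof}
Let $\wp$ be good. We use the notation of \S~\ref{nodesec}, and regard $\omega$ as an element of $V[1/\pi]$. For every node $P$ of $Y$, the series $\rho_P(\omega)\in A[1/\pi]$ is a solution of $L$ by Proposition \ref{constprop}. Hence
\begin{equation}\label{multeq}
\rho_P(\omega)=\lambda_P\,u,\qquad\text{with }\lambda_P\in\cO[1/\pi].
\end{equation}

(a) The fiber $Y$ is a specialization of $X_0$, so its components are rational as well. A section of $\omega_Y$ without residues is therefore zero. In other words, the map $(\rho_P)_P:V\to\bigoplus_PA$ is injective modulo $\fm$. Its matrix thus has an invertible $g\times g$ minor, and the map has a left inverse.

Since $\omega$ has no zeros on $U$, its coordinates in a basis of $V$ generate the unit ideal of $A[1/\pi]$. Because of the left inverse, so do the $\rho_P(\omega)$. By \eqref{multeq}, $u$ is then a unit of $A[1/\pi]$. As $\pi$ is a prime element of $A$, we conclude that $u\in\pi^mA^\times$ for some $m\in\ZZ$. Finally, $u(0)=1$ forces $m=0$.

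(b) We may enlarge $K$ so that it contains the given residue. For almost all $\wp$, we have $\omega\in V$, and this residue reduces to a nonzero residue of $\omega$ at a node $P$ of $Y$. Then $\rho_P(\omega)\in A^\times$. Setting $t=0$ in \eqref{multeq} gives $\lambda_P\in\cO^\times$, and hence $u\in A$.
\end{proof}

\begin{Thm}[Bouw--M\"oller]\label{BMthm}
Let $f$ and $L_i$ be as in \S~\ref{Teichsec}, and let $\cS$ be a finite set of primes such that $f$ extends to a family of stable curves over $\cO_\cS[t]$. Such a set exists, and for $i=1,2$ the holomorphic solution $u_i$ of $L_i$ with $u_i(0)=1$ belongs to $\cO_\cS[[t]]$.
\end{Thm}

\begin{proof}
We obtain a set $\cS$ by spreading out $f$. Every prime outside $\cS$ is good. By Lemma \ref{cusplem}, we may apply Theorem \ref{integralthm}.(a) with $U=\Aff^1$ and $\omega=\omega_i$.
\end{proof}

Part (b) of Theorem \ref{integralthm} allows us to drop the assumption that the family lives on a cover of genus zero, and to include square discriminants. Let $W=\HH/\Gamma$ be a Teichm\"uller curve generated by a translation surface of any genus. A finite cover of $\overline W$ carries a family of stable curves, defined over a number field. The generating form spans a line bundle $\cL_1$ in a flat summand of rank $2$ of the de Rham cohomology, and the ratio of two independent periods uniformizes $W$ (\cite{Mo06}, \S~1.4, Theorem 2.6 and Corollary 5.4). The fiber over a cusp arises by pinching the core curves of the cylinders in a periodic direction (\cite{Masur}). The residues of a local generator of $\cL_1$ are proportional to the circumferences of these cylinders, and in particular are nonzero.

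\begin{Cor}\label{unifcor}
Suppose that $W$ has genus zero, and let $s$ be a coordinate with a cusp at $s=0$. Let $L_W$ be a Fuchsian uniformizing operator of $W$, defined over a number field, with rational exponents and with exponents $(0,0)$ at $s=0$. Then the holomorphic solution $v$ of $L_W$ with $v(0)=1$ is $\cS$-integral for some finite set $\cS$.
\end{Cor}

\begin{proof}
Pass to a cover as above, and let $L_1$ be the operator of a rational section $\omega_1$ of $\cL_1$. The solutions of $L_1$ and of the pullback of $L_W$ have the same ratios. They therefore differ by a factor $\phi$ whose square is the quotient of the Wronskians. The Wronskian of $L_W$ is algebraic, since the exponents are rational. That of $L_1$ is, up to a constant, the cup product of $\omega_1$ and $\nabla\omega_1$. So $\phi$ is algebraic.

Enlarging the cover and the number field, we may assume that $\phi$ is a rational function, and that $s=t^e$ for a local parameter $t$ at a point $c$ above $s=0$. The pullback of $L_W$ then annihilates $\omega=\phi\,\omega_1$. As in the proof of Lemma \ref{cusplem}.(b), the order of $\omega$ at $c$ is an exponent, hence zero. Now Theorem \ref{integralthm}.(b) applies on a small neighborhood $U$ of $c$, with $u=v(t^e)$.
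\end{proof}

\section{A closed formula for the solutions}\label{formulasec}

If an equation for the family is known, the constant term can be written down. This section is independent of \S~\ref{nodesec} and of Theorem \ref{integralthm}.

Let $R\subset K$ be a subring containing $1/2$. Suppose that the family is $y^2=G(x,t)$ with $G\in R[x,t]$, and that $\omega_i=x^{i-1}\dd x/y$. This is the form of the families for $D=13,17$ in \cite{BM}, \S~7. Suppose further that $G(x,0)=(x-b)^2H(x)$, where $b$ and $H(b)$ are units of $R$. We define
\[
\Phi=\frac{G(b+z,t)}{H(b)\,z^2}-1\ \in\ zR[z]+tz^{-2}R[z,t],
\]
and now write $[\ \cdot\ ]_0$ for the coefficient of $z^0$.

\begin{Prop}\label{formulaprop}
We have
\begin{equation}\label{formulaeq}
u_i=\sum_{n\geq0}\binom{2n}{n}\Bigl(-\frac14\Bigr)^n\Bigl[\Bigl(1+\frac zb\Bigr)^{i-1}\Phi^n\Bigr]_0 .
\end{equation}
Only the terms with $n\leq3j$ contribute to the coefficient of $t^j$. In particular, $u_i\in R[[t]]$.
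\end{Prop}

\begin{proof}
Every monomial $t^jz^m$ of $\Phi^n$ satisfies $m\geq n-3j$. This gives the bound on $n$, and shows that the binomial series for $(1+\Phi)^{\pm1/2}$ converge in $R((z))[[t]]$. We may assume that $\sqrt{H(b)}\in K$. Then $x=b+z$ and $y=\sqrt{H(b)}\,z\,(1+\Phi)^{1/2}$ embed the function field of $\cX$ in $K((z))((t))$.

The equation $L_i\omega_i=0$ says that $L_i(x^{i-1}/y)=\partial\psi/\partial z$ for some $\psi$ in this function field, where $L_i$ differentiates with $z$ fixed. Taking the coefficient of $z^{-1}$ commutes with $L_i$ and kills $\partial\psi/\partial z$. Hence the coefficient of $z^{-1}$ in $x^{i-1}/y$ is a solution of $L_i$. Up to the factor $b^{i-1}/\sqrt{H(b)}$ it is the right-hand side of \eqref{formulaeq}, whose value at $t=0$ is $1$.
\end{proof}

\begin{Rem}
For the family over $W_{17}^1$ in \cite{BM}, \S~7, the polynomial $G(x,0)$ is
\[
\Bigl(x+\frac{25+5\sqrt{17}}2\Bigr)\bigl(x-13-3\sqrt{17}\bigr)^2\Bigl(x+\frac{33+7\sqrt{17}}4\Bigr)^2 .
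\]
(We take $c_2(0)=-(15783+3825\sqrt{17})/4$, as the symmetry $t\mapsto1/t$ requires; the arXiv version has a misprinted sign.) The root $b=13+3\sqrt{17}$ has norm $16$, and
\[
H(b)=17\sqrt{17}\cdot\frac{11+3\sqrt{17}}2\cdot\Bigl(\frac{19+5\sqrt{17}}4\Bigr)^2,
\]
where the two fractions have norms $-8$ and $-4$. We may therefore take $R=\ZZ[\sqrt{17},1/34]$, and we recover the set $\cS=\{2,17\}$ of \cite{BM}. Numerically, \eqref{formulaeq} gives $1.1971$ and $0.2981$ for the coefficients of $t$ in $u_1$ and $u_2$. These agree with the values $(81-15\sqrt{17})/16$ and $(23-5\sqrt{17})/8$ listed in \cite{BM}, \S~9.
\end{Rem}

\begin{thebibliography}{McM05}

\bibitem[An89]{Andre} Y.~Andr\'e, {\em G-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem[Bo25]{Bogo} G.~Bogo, {\em Integrality of Picard--Fuchs differential equations of Kobayashi geodesics and applications}, arXiv:2512.09188.

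\bibitem[BM10]{BM} I.~I.~Bouw and M.~M\"oller, {\em Differential equations associated with nonarithmetic Fuchsian groups}, J.\ London Math.\ Soc.\ (2) 81 (2010), 65--90. We follow the numbering of arXiv:0710.5277.

\bibitem[Ch85]{Christol} G.~Christol, {\em Diagonales de fractions rationnelles et \'equations de Picard--Fuchs}, Groupe de travail d'analyse ultram\'etrique 12 (1984/85), exp.~13.

\bibitem[DO23]{DawOrr} C.~Daw and M.~Orr, {\em The large Galois orbits conjecture under multiplicative degeneration}, arXiv:2306.13463.

\bibitem[dJ96]{deJong} A.~J.~de Jong, {\em Smoothness, semi-stability and alterations}, Publ.\ Math.\ IH\'ES 83 (1996), 51--93.

\bibitem[De84]{Deligne} P.~Deligne, {\em Int\'egration sur un cycle \'evanescent}, Invent.\ Math.\ 76 (1984), 129--143.

\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, {\em The irreducibility of the space of curves of given genus}, Publ.\ Math.\ IH\'ES 36 (1969), 75--109.

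\bibitem[GM26]{HLF} {\em Gauss--Manin connection and higher local fields}, preprint, arXiv:2612.39657.

\bibitem[Ka84]{Katz84} N.~M.~Katz, {\em Expansion-coefficients as approximate solution of differential equations}, Ast\'erisque 119--120 (1984), 183--189.

\bibitem[KO68]{KatzOda} N.~M.~Katz and T.~Oda, {\em On the differentiation of de Rham cohomology classes with respect to parameters}, J.\ Math.\ Kyoto Univ.\ 8 (1968), 199--213.

\bibitem[Ma75]{Masur} H.~Masur, {\em On a class of geodesics in Teichm\"uller space}, Ann.\ of Math.\ 102 (1975), 205--221.

\bibitem[McM03]{McM03} C.~T.~McMullen, {\em Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J.\ Amer.\ Math.\ Soc.\ 16 (2003), 857--885.

\bibitem[McM05]{McM05} C.~T.~McMullen, {\em Teichm\"uller curves in genus two: discriminant and spin}, Math.\ Ann.\ 333 (2005), 87--130.

\bibitem[M\"o06]{Mo06} M.~M\"oller, {\em Variations of Hodge structures of a Teichm\"uller curve}, J.\ Amer.\ Math.\ Soc.\ 19 (2006), 327--344.

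\bibitem[MZ16]{MZ} M.~M\"oller and D.~Zagier, {\em Modular embeddings of Teichm\"uller curves}, Compos.\ Math.\ 152 (2016), 2269--2349.

\end{thebibliography}

\end{document}
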